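\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^{\imath}}
\newcommand{\dUi}{\dot{\mathbf{U}}^{\imath}}
\newcommand{\dB}{\dot{\mathbf{B}}^{\imath}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\wh}[1]{\widehat{#1}}
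\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Howe duality, canonical bases and the refined Peter--Weyl theorem:\\ the symplectic and orthogonal cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
Gerber, Guilhot and Lecouvey expected the symplectic Howe duality to come from a bicrystal whose operators act on neighbouring columns. We show that no such bicrystal exists, even if the operators may involve any fixed number of columns. The right structure is a basis: the $\imath$canonical basis of the quantum exterior algebra, in types AII and AI, is dual to Lusztig's canonical basis of a tensor power in types $C$ and $D$. It follows that its cells are given by a symplectic or orthogonal RSK correspondence, and that its cell modules are simple, with bases indexed by King or Proctor tableaux. We deduce the refined Peter--Weyl theorem for the $\imath$canonical basis of the modified $\imath$quantum groups of types AI and AII.
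\end{abstract}
\hrule

\section{Introduction}

Let $n$ and $m$ be positive integers. The Lie algebras $\mathfrak{gl}_n$ and $\mathfrak{gl}_m$ centralise each other in the exterior algebra of $\C^n\otimes\C^m$, and this duality survives quantisation intact. On binary matrices it becomes a pair of commuting crystal structures, in which each operator involves two adjacent rows or two adjacent columns. Decomposing this bicrystal gives the dual RSK correspondence \cite{vL06,GL20}. Above the bicrystal lies a basis which is canonical for one factor and dual canonical for the other, see \cite{FKK98,Br06}.

\medskip

Howe \cite{H95} found similar dualities for the pairs $(\mathfrak{sp}_{2n},Sp_{2m})$ and $(\mathfrak{so}_{2n},O_m)$. In the symplectic case, Gerber, Guilhot and Lecouvey \cite{GGL22} identified the highest weight vertices in a tensor product of $m$ columns of type $C_n$ with King tableaux. In the remarks closing their Sections 5 and 6, they expected this to come from a $C_n\times C_m$-bicrystal built from jeu de taquin and contractions on columns, and to lead to a symplectic RSK correspondence. A crystal structure on King tableaux was found by Lee \cite{Lee19}, and a symplectic RSK algorithm by Heo and Kwon \cite{HK22}. This paper determines how much of the type $A$ picture extends.

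\medskip

Our first result is negative. If $n\geq2$ and $m\geq3r+1$, there is no bicrystal in which each operator involves only the $2r$ nearest columns (Theorem \ref{Th_range}). In particular, operators on adjacent columns are ruled out as soon as $m\geq4$.

\medskip

Our second result is that the canonical basis, on the other hand, does extend. We write $H$ for $Sp_M$ or $O_M$, and we quantise $H$ by the coideal subalgebra $\Ui\subset U_q(\mathfrak{gl}_M)$ of type AII or AI. The quantum exterior algebra then carries the $\imath$canonical basis of Bao and Wang \cite{BW18}. We prove that it is dual to Lusztig's canonical basis of a tensor power of the exterior algebra of $\C^{2n}$ in type $C_n$, and of the spin module in type $D_n$ (Theorem \ref{Th_dual}).

\medskip

Our third result concerns $\imath$canonical bases in their own right. A basic property of canonical bases is their compatibility with the filtration by isotypic components, which culminates in Lusztig's refined Peter--Weyl theorem \cite[Chapters 27 and 29]{Lu93}. The proofs use highest weight theory, and they do not carry over to $\Ui$, which has no triangular decomposition of the usual kind. The duality lets us borrow the highest weight theory of the other member of the pair. We obtain the following, in types AI and AII and in every rank.
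\begin{itemize}
\item In any tensor product of simple polynomial $U_q(\mathfrak{gl}_M)$-modules, the $\imath$canonical basis is compatible with the isotypic filtration. Its cells are the fibres of the recording tableau in an RSK correspondence. The cell modules are the simple quantum $H$-modules, each with a basis that does not depend on where it occurs (Theorem \ref{Th_cells}).
\item The $\imath$canonical basis of the modified algebra $\dUi$ splits into subsets indexed by the simple $H$-modules. Each subset maps to a basis of the corresponding matrix algebra, and unions of subsets span the natural two-sided ideals (Theorem \ref{Th_PW}).
\end{itemize}

Several ingredients are due to others. Coideal subalgebras entered Howe duality in \cite{NUW96}. The commuting actions that we use are, up to conventions, those of Sartori and Tubbenhauer \cite{ST19}, see also Wenzl \cite{We20} for type $D$. We rederive them because we need their compatibility with the bar involution. The symplectic case $m=1$, including its canonical basis, was studied by Bodish and Tubbenhauer \cite{BT23}. Closest to Theorem \ref{Th_cells} is the work of Watanabe. By other methods, he constructed based structures on the simple modules and a branching rule in type AI \cite{Wa23}, and he described the branching in type AII at $q=\infty$ \cite{Wa25}. As far as we know, Theorems \ref{Th_range}, \ref{Th_dual} and \ref{Th_PW} are new, and so is Theorem \ref{Th_cells} in type AII. We do not treat the other Satake types.

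\medskip

Section 2 fixes the notation and recalls the results that we quote. Section 3 proves the theorem on bicrystals and is not used afterwards. In Section 4 we show that the quantum Howe duality commutes with the bar involution, and in Section 5 we compare the two canonical bases. Cells are determined in Section 6, and Section 7 contains the Peter--Weyl theorem.

\section{Generalities and settings}

Put $[k]=\{1,\ldots,k\}$. We treat two cases together, with $n\geq2$ in the second one:
\[
\text{(C)}\quad d=2,\ \ H=Sp_M,\ \ \fg=\mathfrak{sp}_{2n};\qquad\qquad
\text{(D)}\quad d=1,\ \ H=O_M,\ \ \fg=\mathfrak{so}_{2n}.
\]
Here $M=dm$, and $[M]$ is cut into $m$ consecutive \emph{blocks} $I_1,\ldots,I_m$ of size $d$. The simple roots of $\fg$ are $\al_i=\eps_{i+1}-\eps_i$ for $1\leq i<n$, together with $\al_0=2\eps_1$ in case (C) and $\al_0=\eps_1+\eps_2$ in case (D).

The simple $H$-modules $V^H(\mu)$ are indexed by the set $\cP$ of partitions $\mu$ whose conjugate satisfies $\mu'_1\leq m$ in case (C) and $\mu'_1+\mu'_2\leq M$ in case (D). If $\mu_1\leq n$, then
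\[
\wh\mu=\sum_{i=1}^n(M/2-\mu'_i)\,\eps_i
\]
is a dominant weight of $\fg$. We write $\pi\leq\mu$ when $\wh\pi-\wh\mu$ is a sum of positive roots. This does not depend on $n\geq\pi_1,\mu_1$. It implies $|\pi|\leq|\mu|$, so each $\mu$ has finitely many predecessors. Howe's theorem \cite{H95} says that, in the representation ring of $H$,
\begin{equation}\label{Howe}
\Lambda^{k_1}\C^M\otimes\cdots\otimes\Lambda^{k_n}\C^M=\sum_{\mu\in\cP,\ \mu_1\leq n}\dim V^{\fg}(\wh\mu)_\gamma\;V^H(\mu),
\qquad\gamma=\sum_i(M/2-k_i)\eps_i .
\end{equation}

\subsection{The crystal and the RSK correspondence}

Let $\cB$ be the set of $n$-tuples $b=(S_1,\ldots,S_n)$ of subsets of $[M]$, with $\wt(b)=\sum_i(M/2-|S_i|)\eps_i$. To each node $i$ of $\fg$ we attach an ordered set of \emph{sites} $s$, and to each site a move $e_{i,s}$ and a sign $h_{i,s}(b)\in\{1,0,-1\}$.
\begin{itemize}
\item For $i\geq1$, the sites are the $s\in[M]$. The move transfers $s$ from $S_{i+1}$ to $S_i$, and $h_{i,s}=|S_i\cap\{s\}|-|S_{i+1}\cap\{s\}|$.
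\item For $i=0$ in case (C), the sites are the $s\in[m]$. The move deletes the block $I_s$ from $S_1$, and $h_{0,s}=1-|S_1\cap I_s|$.
\item For $i=0$ in case (D), the sites are the $s\in[M]$. The move deletes $s$ from both $S_1$ and $S_2$, and $h_{0,s}=1-|S_1\cap\{s\}|-|S_2\cap\{s\}|$.
\end{itemize}
The move $e_{i,s}$ is possible exactly when $h_{i,s}=-1$, and its inverse $f_{i,s}$ exactly when $h_{i,s}=1$. List the nonzero signs by increasing site and bracket the pairs $+-$ recursively. The crystal operator $f_i$ acts at the leftmost unbracketed $+$, and $e_i$ at the rightmost unbracketed $-$. This makes $\cB$ a normal $\fg$-crystal, that is, a disjoint union of crystals $B(\la)$ of simple modules (see also Proposition \ref{Prop_module}).

By the bracketing rule, $b$ is a highest weight vertex if and only if $S_1,\ldots,S_n$ are the columns of a semistandard tableau and
\[
\text{(C)}\quad|S_1\cap[2j]|\leq j\ \text{ for all }j,\qquad\qquad
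\text{(D)}\quad|S_1\cap[s]|+|S_2\cap[s]|\leq s\ \text{ for all }s.
\]
These are the tableaux of King \cite{K76} and of Proctor \cite{Pr94}. In case (C), this observation is the combinatorial Howe duality of \cite{GGL22}. We denote by $\Tab(\mu)$ the set of such tableaux of shape $\mu$. They have weight $\wh\mu$.

For $b\in\cB$, let $P(b)$ be the highest weight vertex of its component, let $\mu=\sh(b)$ be the shape of $P(b)$, and let $Q(b)\in B(\wh\mu)$ be the position of $b$ in the component. We obtain the \emph{RSK correspondence}
\begin{equation}\label{RSK}
(P,Q):\ \cB\ \overset{\sim}{\longrightarrow}\bigsqcup_{\mu\in\cP,\ \mu_1\leq n}\Tab(\mu)\times B(\wh\mu).
\end{equation}

\subsection{Based modules}

All modules are finite-dimensional over $\Q(q)$. Quantum groups have Lusztig's coproduct $\Delta E=E\otimes1+K\otimes E$, $\Delta F=F\otimes K^{-1}+1\otimes F$. A \emph{based module} \cite[27.1.2]{Lu93} is a module $N$ with a basis of weight vectors such that:
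\begin{itemize}
\item its $\Z[q^{\pm1}]$-span is stable under the divided powers;
\item the antilinear involution $\psi$ fixing the basis is compatible with the bar involution of the quantum group;
\item it induces a crystal basis at $q=\infty$.
\end{itemize}
A based submodule is a submodule spanned by a subset of the basis. We use two facts.

\begin{enumerate}
\item[(L1)] \cite[27.1.7, 27.1.8]{Lu93} The sum $N[\geq\la]$ of the isotypic components of highest weight $\geq\la$ is spanned by the basis elements lying in the crystal components of highest weight $\geq\la$, and likewise for $N[>\la]$. The quotient is isomorphic, as a based module, to a direct sum of copies of the simple module of highest weight $\la$ with its canonical basis.
\item[(L2)] \cite[27.3]{Lu93} Let $N,N'$ be based modules and let $\Theta\in1+\sum_{\gamma>0}U^-_{-\gamma}\otimes U^+_\gamma$ be the quasi-$R$-matrix. Then $N\otimes N'$ is a based module with involution $\psi=\Theta\circ(\psi\otimes\psi)$. Its basis consists of the unique $\psi$-fixed vectors congruent to the $x\otimes x'$ modulo $q^{-1}$, for $x,x'$ in the two bases. This construction is associative.
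\end{enumerate}
Congruences modulo $q^{-1}$ are always taken in the $\Z[q^{-1}]$-span of the basis.

Let $\U=U_q(\mathfrak{gl}_M)$, with generators $E_a,F_a,K_a$ for $1\leq a<M$ and weight lattice $\bigoplus_s\Z\delta_s$. Write $V(\nu)$ for its simple module of highest weight $\nu$. The based module $\Lambda=\bigoplus_k\Lambda^k$, where $\Lambda^k=V(1^k)$, has basis $(w_S)_{S\subset[M]}$. The generator $F_a$ replaces $a$ by $a+1$ when this is possible and acts by zero otherwise, and $E_a$ does the reverse. Our main object is the based module
\[
\cF=\cF_m=\Lambda^{\otimes n},\qquad y_b=w_{S_1}\otimes\cdots\otimes w_{S_n}\quad(b\in\cB).
\]
By (L1), $V(\nu)$ is a based submodule of $\Lambda^{\nu'_1}\otimes\Lambda^{\nu'_2}\otimes\cdots$, with basis indexed by the semistandard tableaux of shape $\nu$. By (L2), any tensor product of such modules is a based submodule of $\cF$ for $n$ large.

\subsection{The $\imath$quantum group}

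Call the node $a$ of $\U$ \emph{white} if $d$ divides $a$, and \emph{black} otherwise. The algebra $\Ui\subset\U$ is generated by the $E_a,F_a,K_a^{\pm1}$ for $a$ black and, for $a$ white, by
\[
\text{(C)}\quad B_a=F_a-q\,[E_{a-1},[E_{a+1},E_a]]\,K_a^{-1},\qquad\qquad
\text{(D)}\quad B_a=F_a+q^{-1}E_aK_a^{-1},
\]
where $[x,y]=xy-q^{-1}yx$. These are the types AII and AI. In case (C), the opposite sign in $B_a$ is obtained by conjugating with a diagonal matrix of signs, which only changes basis vectors by signs. We have $\Delta\Ui\subset\Ui\otimes\U$. At $q=1$ the generators generate the Lie algebra of $H$, for a form under which the blocks are mutually orthogonal \cite{Kol14}.

Let $\Gamma$ be the lattice spanned by the $\delta_{2j-1}+\delta_{2j}$ in case (C) and by the $2\delta_s$ in case (D). The classes $\zeta\in\Z^M/\Gamma$ are the \emph{$\imath$weights}, and they are the characters of the diagonal subgroup of $H$. The modified algebra $\dUi$ is obtained from $\Ui$ by adjoining the projectors $1_\zeta$ in place of the unit. In case (D), these projectors account for the difference between $O_M$ and $SO_M$.

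The algebra $\Ui$ has an antilinear involution $\psi_\imath$ which inverts the $K_a$ and fixes the other generators. We quote the following from \cite[Sections 3--5]{BW18}, see also \cite{BK19}.

\begin{enumerate}
\item[(I1)] There is a unique series $\Upsilon=\sum_{\gamma\geq0}\Upsilon_\gamma$, with $\Upsilon_\gamma\in\U^+_\gamma$ and $\Upsilon_0=1$, such that $\psi_\imath(u)\Upsilon=\Upsilon\psi(u)$ for all $u\in\Ui$.
\item[(I2)] On a based $\U$-module, $\psi_\imath=\Upsilon\circ\psi$ is an antilinear involution, and $\psi_\imath(ux)=\psi_\imath(u)\psi_\imath(x)$ for $u\in\Ui$. Each basis vector is congruent modulo $q^{-1}$ to a unique $\psi_\imath$-fixed vector. These vectors form the \emph{$\imath$canonical basis}, and the transition matrix is unitriangular.
\end{enumerate}
The diagonal matrices of $H$ rescale the generators of $\Ui$. By uniqueness they fix $\Upsilon$, so $\Upsilon_\gamma=0$ unless $\gamma\in\Gamma$.

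We denote by $G^\imath(b)\equiv y_b$ the $\imath$canonical basis of $\cF$. By uniqueness again, the $\imath$canonical basis of a based submodule of $\cF$ is a subset of it.

\section{Bicrystals have unbounded range}

In this section we are in case (C), and we use the notation of \cite{GGL22}. A vertex $b$ is written $c_1\otimes\cdots\otimes c_m$, where the \emph{column} $c_j\subset\{\ov n<\cdots<\ov1<1<\cdots<n\}$ is defined by
\[
\ov i\in c_j\iff2j-1\notin S_i,\qquad\qquad i\in c_j\iff2j\in S_i .
\]
Then $\cB$ is the tensor product of the usual crystals of columns of type $C_n$. The empty column is a trivial crystal, and the columns of height one form the crystal $B$ of the vector representation.

\begin{Def}
A \emph{dual structure} on $\cB$ is a normal $\mathfrak{gl}_m$-crystal structure, with weight $(|c_1|,\ldots,|c_m|)$, whose operators $\dot e_j,\dot f_j$ commute with all the $e_i,f_i$. It has \emph{range $r$} if each $\dot e_j$ is of the form $\mathrm{id}\otimes\varphi_j\otimes\mathrm{id}$, where $\varphi_j$ is a partial map on the columns whose index lies between $j-r+1$ and $j+r$.
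\end{Def}

In a $C_n\times C_m$-bicrystal, the $C_m$-weight is $(n-|c_j|)_j$, so the short simple roots of $C_m$ yield a dual structure. Bicrystals exist, since any crystal structure on King tableaux can be transported through \eqref{RSK}. Operators acting on adjacent columns have range $1$.

\begin{Th}\label{Th_range}
If $n\geq2$ and $m\geq3r+1$, there is no dual structure of range $r$ on $\cB$.
\end{Th}

The last step of the proof is the four-letter axiom for dual equivalence graphs \cite{As15}.

\begin{proof}
Suppose that there is one, and put $p_k=1+(k-1)r$ for $1\leq k\leq4$. We identify a word $x_1x_2x_3x_4\in B^{\otimes4}$ with the vertex in which $c_{p_k}=\{x_k\}$ and all other columns are empty. Its component for the dual structure is the crystal of semistandard tableaux of some shape of size $4$. The word thus corresponds to a tableau with entries $p_1,\ldots,p_4$, which we view as a standard tableau.

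For $k<l$, the \emph{$[k,l]$-component} of the word is its component under the $\dot e_j,\dot f_j$ with $p_k\leq j<p_l$. By the choice of the $p_k$, these operators do not involve the letters outside $x_k,\ldots,x_l$. We may therefore delete those letters when computing it. Once this is done, each $e_i$ or $f_i$ either kills a $[k,l]$-component or maps it isomorphically onto another one.

\emph{Two letters.} The $[k,k+1]$-component has shape $(1,1)$ if $k$ is a descent of the standard tableau, and shape $(2)$ otherwise. A component of shape $(2)$ contains exactly one two-letter word in positions $p_k,p_{k+1}$, and exactly one vertex consisting of a column of height two in position $p_k$. Every such column arises in this way. Hence the words $x_kx_{k+1}$ without a descent form a subcrystal of $B\otimes B$ isomorphic to the crystal of columns of height two. Since $B\otimes B$ is multiplicity free, this subcrystal is $\{x\otimes y\mid x<y\}$. In other words,
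\[
k\text{ is a descent}\iff x_k\geq x_{k+1}.
\]

\emph{Three letters.} Suppose that exactly one of $k,k+1$ is a descent. The $[k,k+2]$-component then has shape $(2,1)$, so it contains exactly one other word, which has the other descent. Exchanging the two words is an isomorphism of $C_n$-crystals
\[
\theta_k:\{xyz\mid x\geq y<z\}\longrightarrow\{xyz\mid x<y\geq z\}.
\]
Put $\mathsf a=\ov n$, $\mathsf b=\ov{n-1}$ and $\mathsf z=n$. The highest weight vertices are $\mathsf{aab},\mathsf{aaz}$ on the left and $\mathsf{aba},\mathsf{aza}$ on the right. Comparing weights gives $\theta_k(\mathsf{aaz})=\mathsf{aza}$. Applying $f_{n-1}$ gives $\theta_k(\mathsf{baz})=\mathsf{azb}$.

\emph{Four letters.} The word $\mathsf{aazb}$ has descent set $\{1,3\}$, so its tableau has shape $(2,2)$ or $(2,1,1)$. Its component contains $\mathsf{azab}$, obtained by applying $\theta_1$, and $\mathsf{abaz}$, obtained by applying $\theta_2^{-1}$. These two words are distinct, and both have descent set $\{2\}$. But only one standard tableau of shape $(2,2)$ has this descent set, and none of shape $(2,1,1)$ does.
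\end{proof}

\section{Quantum Howe duality and the bar involution}

We return to both cases. Put $v=-q$, and let $v_i=v$, except that $v_0=v^2$ in case (C). Let $\cF^\vee=\cF_m^\vee$ be the dual space of $\cF$, with basis $(x_b)$ dual to $(y_b)$. Define
\[
\sE_ix_b=\sum_{s\,:\,h_{i,s}=-1}v_i^{\sum_{t>s}h_{i,t}}\,x_{e_{i,s}b},\qquad
\sF_ix_b=\sum_{s\,:\,h_{i,s}=1}v_i^{-\sum_{t<s}h_{i,t}}\,x_{f_{i,s}b},\qquad
\sK_ix_b=v_i^{\sum_sh_{i,s}}x_b,
\]
where the signs are evaluated at $b$. Separating the last block from the others identifies $\cF_m^\vee$ with $\cF_1^\vee\otimes\cF_{m-1}^\vee$. The first factor records the last block.

\begin{Prop}\label{Prop_module}
These formulas make $\cF^\vee$ a $U_v(\fg)$-module, and $\cF_m^\vee=\cF_1^\vee\otimes\cF_{m-1}^\vee$ as modules. The $\Z[v^{\pm1}]$-span of the $x_b$ is stable under divided powers, and the $x_b$ induce a crystal basis with crystal $\cB$.
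\end{Prop}

\begin{proof}
The formulas are those of the iterated coproduct, with the sites in decreasing order. It is therefore enough to check the relations for $m=1$. For the nodes $i\geq1$, the space is a tensor product of $d$ copies of the exterior algebra module of $U_v(\mathfrak{gl}_n)$. The relation between $\sE_0$ and $\sF_0$ is clear.

Let $i\geq1$. If $\al_0$ and $\al_i$ involve different coordinates, then $\sE_0$ and $\sF_i$ commute. Otherwise $\sE_0\sF_i=\sF_i\sE_0=0$, because both products would change some $|S_k|$ by more than $d$. The same holds for $\sE_i$ and $\sF_0$. The Serre relations follow from the other relations on any finite-dimensional weight module.

Finally, for a fixed $i$, the space $\cF^\vee$ is a direct sum of tensor products of trivial and two-dimensional $U_{v_i}(\mathfrak{sl}_2)$-modules, and the $x_b$ are the standard tensors. This gives the last two assertions.
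\end{proof}

In case (C), $\cF_1^\vee$ is a quantisation of the exterior algebra of $\C^{2n}$. In case (D), it is the sum of the two half-spin modules.

\medskip

We now study the transposed operators $\sE_i^t,\sF_i^t$ on $\cF$. Call a linear map between based $\U$-modules \emph{admissible} if it commutes with $\Ui$, with the $1_\zeta$ and with $\psi_\imath$. By (L2) and (I2), tensor products of $\U$-linear maps commuting with $\psi$ are admissible.

For disjoint sets $A,A'\subset[M]$, let $\ell(A,A')$ be the number of $(s,t)\in A\times A'$ with $s>t$. Define
\[
\mathsf m(w_A\otimes w_{A'})=v^{-\ell(A',A)}w_{A\cup A'},\qquad
\mathsf s_{k,l}(w_S)=\sum_{S=A\sqcup A',\ |A|=k}v^{\ell(A,A')}\,w_A\otimes w_{A'}\quad(|S|=k+l),
\]
with $\mathsf m(w_A\otimes w_{A'})=0$ when $A$ meets $A'$.

\begin{Lem}\label{Lem_merge}
The maps $\mathsf m:\Lambda^k\otimes\Lambda^l\to\Lambda^{k+l}$ and $\mathsf s_{k,l}:\Lambda^{k+l}\to\Lambda^k\otimes\Lambda^l$ are $\U$-linear and commute with $\psi$.
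\end{Lem}

\begin{proof}
Linearity for $E_a$ and $F_a$ only involves the letters $a$ and $a+1$. It reduces to two facts: $\mathsf m$ kills $F_a(w_a\otimes w_a)=w_a\otimes w_{a+1}+q^{-1}w_{a+1}\otimes w_a$, and the vector $w_a\otimes w_{a+1}-q\,w_{a+1}\otimes w_a$ is killed by $E_a$ and $F_a$.

The module $\Lambda^{k+l}$ occurs once in $\Lambda^k\otimes\Lambda^l$, so conjugation by $\psi$ multiplies each map by a scalar. For $\mathsf m$ this scalar is $1$, because the $\psi$-fixed vector $w_{[k+l]\setminus[l]}\otimes w_{[l]}$ is sent to $w_{[k+l]}$. For $\mathsf s_{k,l}$ it is $1$ because $w_{[k]}\otimes w_{[k+l]\setminus[k]}$ has coefficient $1$ in $\mathsf s_{k,l}(w_{[k+l]})$, while $\Theta-1$ lowers the weight of the first factor.
\end{proof}

\begin{Lem}\label{Lem_tensor}
Let $N$ be a based $\U$-module and let $\eta=w_{[k]}$. Then $N\otimes\eta$ generates $N\otimes\Lambda^k$ over $\Ui$. If $\phi:N\to N'$ is admissible, then so is $\phi\otimes1:N\otimes\Lambda^k\to N'\otimes\Lambda^k$.
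\end{Lem}

\begin{proof}
Put $B_a=F_a$ for $a$ black. For $x\in N$ and a weight vector $w\in\Lambda^k$, we have
\[
B_a(x\otimes w)\in x\otimes F_aw+N\otimes\U^+w.
\]
The first assertion follows by descending induction on weights.

The map $\phi\otimes1$ is $\Ui$-linear since $\Delta\Ui\subset\Ui\otimes\U$, and it preserves $\imath$weights. As $\eta$ is a highest weight vector, $\Theta$ fixes $x\otimes\eta$, and $\Upsilon(x\otimes\eta)=\Upsilon x\otimes\eta$. Hence $\psi_\imath(x\otimes\eta)=\psi_\imath(x)\otimes\eta$. So $\phi\otimes1$ commutes with $\psi_\imath$ on a generating subspace, and therefore everywhere.
\end{proof}

\begin{Th}\label{Th_commute}
All the operators $\sE_i^t$ and $\sF_i^t$ on $\cF$ are admissible.
\end{Th}

\begin{proof}
We first show that it suffices to treat one of the two operators for each $i$. Call it $X$, and call the other one $Y$. They define an action of $U_{v_i}(\mathfrak{sl}_2)$. Its weight spaces are preserved by $\Ui$ and $\psi_\imath$, and $XY-YX$ acts on them by bar-invariant scalars. If $X$ is admissible, then $uY-Yu$ (for $u\in\Ui$) and $\psi_\imath Y\psi_\imath-Y$ commute with $X$ and have the same weight as $Y$. On a finite-dimensional module, such an operator is zero. Moreover, all the moves preserve $\imath$weights.

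\emph{The nodes $i\geq1$.} On the factors $i$ and $i+1$ of $\cF$, the operator $\sE_i^t$ is $(1\otimes\mathsf m)(\mathsf s_{k-1,1}\otimes1)$, where $k=|S_i|$. Indeed, both move an element $s$ from $S_i$ to $S_{i+1}$ with coefficient $v^{\sum_{t>s}h_{i,t}}$. We conclude by Lemma \ref{Lem_merge}.

\emph{The node $0$ in case (C).} Define $\phi:\Lambda^2\to\Lambda^0$ by $\phi(w_{I_j})=q^{-2(j-1)}$, and $\phi(w_S)=0$ if $S$ is not a block. We claim that $\phi$ is $\Ui$-linear. For the black generators this is clear. For $a=2j$, considering $\imath$weights shows that $\phi(B_aw_S)$ can only be nonzero for $S=\{a,a+2\}$. In that case
\begin{equation}\label{Baction}
B_aw_{\{a,a+2\}}=w_{I_{j+1}}-q^{-2}w_{I_j},
\end{equation}
which is killed by $\phi$. This proves the claim.

By Lemma \ref{Lem_tensor} with $N=\Lambda^0$, the module $\Lambda^2$ is generated by the $\psi_\imath$-fixed vector $w_{I_1}$. Since $\phi(w_{I_1})=1$, the map $\phi$ is admissible. Now $(\phi\otimes1)\mathsf s_{2,k-2}$ deletes a block $I_j$ from $S$ with coefficient $q^{2|S\cap[2j-2]|-2(j-1)}$. This is exactly the action of $\sF_0^t$ on the first factor of $\cF$. Lemmas \ref{Lem_merge} and \ref{Lem_tensor} show that $\sF_0^t$ is admissible.

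\emph{The node $0$ in case (D).} The generator $B_a$ exchanges $a$ and $a+1$ in $w_S$ when exactly one of them lies in $S$, and kills $w_S$ otherwise. Hence every $w_S$ is fixed by $\psi_\imath$, and the map $\sigma:w_S\mapsto w_{[M]\setminus S}$ commutes with $\Ui$ and $\psi_\imath$. By the proof of Lemma \ref{Lem_tensor}, so does the operator $\sigma_1$ which applies $\sigma$ to the first factor of $\cF$. Since $\sE_0^t=\sigma_1\sE_1^t\sigma_1$, the proof is complete.
\end{proof}

\section{Duality of canonical bases}

Let $(G(b))_{b\in\cB}$ be the basis of $\cF^\vee$ dual to the $\imath$canonical basis $(G^\imath(b))$ of $\cF$.

\begin{Th}\label{Th_dual}
The basis $(G(b))$ makes $\cF_m^\vee$ a based $U_v(\fg)$-module with crystal $\cB$. It is Lusztig's canonical basis of the tensor power $(\cF_1^\vee)^{\otimes m}$ of the based module $\cF_1^\vee$.
\end{Th}

\begin{Exa}
Take $n=1$ and $m=2$ in case (C). The vector $w_{\{2,4\}}=F_1F_3B_2\,w_{\{1,2\}}$ is fixed by $\psi_\imath$, so \eqref{Baction} gives $G^\imath(\{3,4\})=y_{\{3,4\}}-q^{-2}y_{\{1,2\}}$. The dual basis therefore contains $x_{\{1,2\}}+q^{-2}x_{\{3,4\}}$. This is the canonical basis vector $\sF_0x_\emptyset$.
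\end{Exa}

The comparison of the two bar involutions rests on the following rigidity statement.

\begin{Lem}\label{Lem_rigid}
Let $N,N'$ be $U_v(\fg)$-modules. Let $D$ be an endomorphism of the module $N\otimes N'$ which maps $N_\gamma\otimes N'$ into $\bigoplus_{\gamma'<\gamma}N_{\gamma'}\otimes N'$ for every weight $\gamma$. Then $D=0$.
\end{Lem}

\begin{proof}
Otherwise $D$ has a nonzero component $V\otimes N'\to V'\otimes N'$, where $V$ and $V'$ are simple summands of $N$, of highest weights $\la$ and $\la'$. The source is generated by $V_{w_0\la}\otimes N'$. So $V'$ has a weight smaller than $w_0\la$, which gives $\la'>\la$.

On the other hand, the image contains a nonzero vector killed by all the $\sE_i$. Such a vector has a nonzero component in $V'_{\la'}\otimes N'$. So $\la'$ is smaller than some weight of $V$, which gives $\la'<\la$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_dual}]
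The transition matrix from $(y_b)$ to $(G^\imath(b))$ is a product of two unitriangular matrices congruent to the identity modulo $q^{-1}$. Hence the $G(b)$ span the same $\Z[v^{-1}]$-lattice as the $x_b$, and $G(b)\equiv x_b$. They are weight vectors, because $\psi_\imath$ preserves the sizes $|S_i|$.

The antilinear involution $\psi^\vee$ fixing the $G(b)$ satisfies $\langle\psi^\vee x,y\rangle=\ov{\langle x,\psi_\imath y\rangle}$. By Theorem \ref{Th_commute}, it commutes with the $\sE_i$ and $\sF_i$. Together with Proposition \ref{Prop_module}, this proves the first assertion.

\medskip

For the second one, let $\Psi$ be the involution given by (L2) on $\cF_1^\vee\otimes\cF_{m-1}^\vee$. By induction on $m$ and the uniqueness in (L2), it suffices to prove that $\psi^\vee=\Psi$. Let
\[
\omega(b)=\sum_i\bigl(d/2-|S_i\cap I_m|\bigr)\eps_i
\]
be the weight of the last block. Let $a=M-d$ be the node between the last two blocks, and grade $\U$ by the coefficient of the corresponding simple root. We sort the terms of $\psi_\imath=\Upsilon\circ\psi$ according to this degree.

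A term of $\Theta$ of degree $p>0$ adds $p$ elements to the sets $S_i\cap I_m$ and removes $p$ elements from sets $S_k\cap I_m$ with larger indices. It adds to $\omega$ a nonzero sum of positive roots $\eps_k-\eps_i$.

A term $\Upsilon_\gamma$ of degree $p>0$ removes $p$ elements from the sets $S_i\cap I_m$, and $p$ is even because $\gamma\in\Gamma$. In case (D) these elements come from distinct sets. In both cases, $\omega$ increases by a nonzero sum of positive roots $\eps_i+\eps_k$.

The terms of degree zero preserve $\omega$. Those of $\Theta$ form the quasi-$R$-matrix of $U_q(\mathfrak{gl}_{M-d})\otimes U_q(\mathfrak{gl}_d)$. Those of $\Upsilon$ do not involve the last block, because their weights lie in $\Gamma$. They satisfy the relations of (I1) for $m-1$ blocks, so they form the corresponding series. Also $\Upsilon=1$ for a single block. Therefore
\[
\psi_\imath\,y_b=(\psi_\imath\otimes\psi_\imath)\,y_b+\text{a combination of }y_{b'}\text{ with }\omega(b')>\omega(b),
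\]
where $\psi_\imath\otimes\psi_\imath$ refers to the decomposition $\cF_m=\cF_1\otimes\cF_{m-1}$.

Dually, $\psi^\vee$ equals $\psi^\vee\otimes\psi^\vee$ up to terms which strictly lower the weight of the factor $\cF_1^\vee$. By (L2), the same is true of $\Psi$. Hence $\psi^\vee\Psi-1$ satisfies the hypothesis of Lemma \ref{Lem_rigid}, and it vanishes.
\end{proof}

\section{Cells and the RSK correspondence}

For $\mu\in\cP$, let $V^\imath(\mu)\subset V(\mu)$ be the span of the $\imath$canonical basis vectors $G^\imath(T)$ with $T\in\Tab(\mu)$. This definition does not involve $n$.

\begin{Th}\label{Th_cells}
\begin{enumerate}
\item The spaces $V^\imath(\mu)$ are absolutely simple, pairwise non-isomorphic $\dUi$-modules, and $V^\imath(\mu)$ specialises to $V^H(\mu)$ at $q=1$.
\item Let $N$ be a based submodule of $\cF$, for instance $V(\nu^1)\otimes\cdots\otimes V(\nu^r)$. Then $N$ is a direct sum of modules $V^\imath(\pi)$. The sum $N[\geq\mu]$ of its isotypic components of type $\pi\geq\mu$ is spanned by the $G^\imath(b)\in N$ with $\sh(b)\geq\mu$, and likewise for $N[>\mu]$.
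\item The quotient $N[\geq\mu]/N[>\mu]$ is a direct sum of copies of $V^\imath(\mu)$, one for each value of $Q(b)$. The isomorphism sends $G^\imath(b)$ to the vector $G^\imath(P(b))$ in the copy indexed by $Q(b)$.
\end{enumerate}
\end{Th}

\begin{proof}
Let $\mu_1\leq n$ and $\la=\wh\mu$. Let $\cF[\mu]$ be the summand of $\cF$ dual to the isotypic component of $\cF^\vee$ of highest weight $\la$. By Theorem \ref{Th_commute}, it is a $\dUi$-module, and $\cF$ is the direct sum of these modules. Define $\cF[\geq\mu]$ and $\cF[>\mu]$ accordingly.

The space $\cF[\geq\mu]$ is the annihilator of the sum of the $\cF^\vee[\geq\la']$ with $\la'\not\leq\la$. By Theorem \ref{Th_dual} and (L1), it is spanned by the $G^\imath(b)$ with $\sh(b)\geq\mu$. The same argument applies to $\cF[>\mu]$.

Let $Y$ be the weight space of weight $\la$ in $\cF^\vee[\geq\la]/\cF^\vee[>\la]$. It has basis $(G(T))_{T\in\Tab(\mu)}$. By (L1), the natural isomorphism
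\[
\cF^\vee[\geq\la]/\cF^\vee[>\la]\simeq V^\fg(\la)\otimes Y
\]
sends $G(b)$ to the canonical basis vector indexed by $Q(b)$, tensored with $G(P(b))$. Every endomorphism of the $U_v(\fg)$-module $\cF^\vee$ acts through the factor $Y$. Dualising, we obtain an isomorphism of $\dUi$-modules
\begin{equation}\label{cell}
\cF[\geq\mu]/\cF[>\mu]\simeq\bigoplus_{Q\in B(\la)}Y^*,
\end{equation}
which sends $G^\imath(b)$ to the basis vector indexed by $P(b)$ in the copy indexed by $Q(b)$.

No vertex of weight $\la$ has $\sh(b)>\mu$, and those with $\sh(b)=\mu$ are the elements of $\Tab(\mu)$. Hence
\[
V^\imath(\mu)=\cF[\geq\mu]\cap(\Lambda^{\mu'_1}\otimes\cdots\otimes\Lambda^{\mu'_n}).
\]
This is a $\dUi$-module, and it maps isomorphically onto the copy of $Y^*$ indexed by the highest weight vertex. So we may replace $Y^*$ by $V^\imath(\mu)$ in \eqref{cell}, with matching bases.

\medskip

We now prove (1). The $\Z[q^{\pm1}]$-span of the basis of $V^\imath(\mu)$ is stable under the generators of $\Ui$ and the projectors $1_\zeta$. It therefore specialises at $q=1$ to an $H$-module $W(\mu)$. Specialising the filtration of $\cF$ and using \eqref{cell}, we see that \eqref{Howe} remains true with $W(\mu)$ in place of $V^H(\mu)$. Take $k_i=\pi'_i$ for $\pi\in\cP$ with $\pi_1\leq n$. The matrix $(\dim V^\fg(\wh\mu)_{\wh\pi})$ is unitriangular, so $W(\mu)\simeq V^H(\mu)$. Since the specialisations are simple and pairwise non-isomorphic, (1) follows.

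In particular, $\cF[\mu]$ is the isotypic component of type $V^\imath(\mu)$, and (2) and (3) hold for $N=\cF$. For a general $N$, the space $N[\geq\mu]=N\cap\cF[\geq\mu]$ is the intersection of two subspaces spanned by basis vectors, which gives (2). Its image in \eqref{cell} is a submodule spanned by basis vectors. As $V^\imath(\mu)$ is simple, this image is a sum of some of the copies, which gives (3).
\end{proof}

\begin{Rem}
For $N=V(\nu^1)\otimes\cdots\otimes V(\nu^r)$, the condition $G^\imath(b)\in N$ depends only on $Q(b)$. It says that $Q(b)$ has a prescribed weight and is a highest weight vertex for a Levi subalgebra $\mathfrak{gl}_{n_1}\oplus\cdots\oplus\mathfrak{gl}_{n_r}$ of $\fg$. Counting the copies in (3) therefore recovers the generalised Howe duality of \cite{GGL22} for blocks of type $A$, and its orthogonal analogue. For $r=1$, this is the form of branching rule used in \cite{Kw18}. Theorem \ref{Th_cells} lifts these equalities of multiplicities to isomorphisms of modules with bases.
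\end{Rem}

\section{The refined Peter--Weyl theorem}

We recall how the $\imath$canonical basis $\dB$ of $\dUi$ is related to modules. Let $\U_\bullet$ be the Levi subalgebra of $\U$ given by the black nodes, and let $V_\bullet(\kappa)\subset V(\kappa)$ be the $\U_\bullet$-module generated by the highest weight vector. For partitions $\kappa,\nu$ with at most $M$ parts, let $\eta\in V(\kappa)\otimes V(\nu)$ be the tensor product of the lowest weight vector of $V_\bullet(\kappa)$ and the highest weight vector of $V(\nu)$. Put $L=\U\eta$.

A statement holds \emph{for $L$ large} if it holds whenever all the differences $\kappa_a-\kappa_{a+1}$ and $\nu_a-\nu_{a+1}$ are large enough and $\eta$ has the $\imath$weight $\zeta$ under consideration. Such $L$ exist for every $\zeta$. We quote the following from \cite[Sections 2 and 6]{BW18}, see also \cite{BW21}.

\begin{enumerate}
\item[(I3)] The module $L$ is a based submodule of $V(\kappa)\otimes V(\nu)$, and $L=\Ui\eta$. Each element of $\dB$ lies in some $\dUi1_\zeta$. Given finitely many distinct elements $\beta\in\dB\cap\dUi1_\zeta$, the vectors $\beta\eta$ are distinct elements of the $\imath$canonical basis of $L$, for $L$ large.
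\end{enumerate}

In particular, Theorem \ref{Th_cells} applies to $L$. The next lemma is a form of Kostant's branching law \cite{Kos04}.

\begin{Lem}\label{Lem_eval}
Fix $\mu\in\cP$ and an $\imath$weight $\zeta$. For $L$ large, evaluation at $\eta$ is a bijection $\Hom_{\dUi}(L,V^\imath(\mu))\to1_\zeta V^\imath(\mu)$.
\end{Lem}

\begin{proof}
The map is injective because $\eta$ generates $L$, so we compare dimensions. By Theorem \ref{Th_cells}, we may compute them at $q=1$. Put $\tau=V^H(\mu)$. Let $H_\bullet$ be the block diagonal subgroup of $H$, which is $SL_2^m$ in case (C) and $\{\pm1\}^M$ in case (D). We claim that
\begin{equation}\label{stable}
\dim\Hom_H(V(\pi),\tau)=\dim\Hom_{H_\bullet}(V_\bullet(\pi),\tau)
\end{equation}
as soon as $\pi_a-\pi_{a+1}$ exceeds a bound depending only on $\tau$, for every white node $a$.

By the Borel--Weil theorem, $V(\pi)^*$ is the space of sections of the homogeneous bundle with fibre $V_\bullet(\pi)^*$ on the variety of flags of dimensions $d,2d,\ldots,M$. The flags on which the form is nondegenerate make up an open orbit $H/H_\bullet$. It is the locus where certain $H$-invariant sections of line bundles do not vanish, namely the Pfaffians in case (C), or the Gram determinants in case (D), of the form on the members of the flag. The weights of these sections form a basis of $\Gamma$.

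Restriction to $H/H_\bullet$ shows that the left side of \eqref{stable} is at most the right side. Multiplying by the invariant sections shows that the left side is nondecreasing when their weights are added to $\pi$, and that it eventually reaches the right side. The right side depends only on $\pi$ modulo $\Gamma$, and it is nonzero for finitely many classes. This proves the claim.

The vector $\eta$ generates the $\U_\bullet$-module $V_\bullet(\kappa)\otimes V_\bullet(\nu)$, which is killed by the $E_a$ with $a$ white. Hence $L$ is the direct sum of the $V(\pi)$, where $V_\bullet(\pi)$ runs over the simple summands of this module. Each such $\pi$ is obtained from $\kappa+\nu$ by subtracting black simple roots, so \eqref{stable} applies to it for $L$ large. Therefore
\[
\dim\Hom_H(L,\tau)=\dim\Hom_{H_\bullet}(V_\bullet(\kappa)\otimes V_\bullet(\nu),\tau).
\]
For $L$ large, the right side is the dimension of the $\zeta$-weight space of $\tau$. This is immediate in case (D), and it follows from the Clebsch--Gordan rule in case (C).
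\end{proof}

\begin{Th}\label{Th_PW}
In types AI and AII, there is a partition $\dB=\bigsqcup_{\mu\in\cP}\dB[\mu]$ with the following properties.
\begin{enumerate}
\item Let $\Sigma\subset\cP$ be upward closed. The two-sided ideal of the elements of $\dUi$ which kill all the $V^\imath(\pi)$ with $\pi\notin\Sigma$ has basis $\bigsqcup_{\mu\in\Sigma}\dB[\mu]$.
\item The action on $V^\imath(\mu)$ maps $\dB[\mu]$ bijectively onto a basis of $\End V^\imath(\mu)$. In particular, $\dB[\mu]$ has $|\Tab(\mu)|^2$ elements.
\end{enumerate}
\end{Th}

\begin{proof}
Let $\beta\in\dB\cap\dUi1_\zeta$. Call \emph{support} of $\beta$ the set of $\pi\in\cP$ such that $\beta V^\imath(\pi)\neq0$. It is not empty, since $\beta\eta\neq0$ for $L$ large. Let $\mu$ be a minimal element of the support.

For $L$ large, (I3) gives $\beta\eta=G^\imath(b)$ for some $b$. Put $\pi=\sh(b)$. By Theorem \ref{Th_cells}, the vector $\beta\eta$ lies in $L[\geq\pi]$ and not in $L[>\pi]$, so $\pi$ belongs to the support. By Lemma \ref{Lem_eval}, there is a homomorphism $f:L\to V^\imath(\mu)$ with $f(\beta\eta)=\beta f(\eta)\neq0$. Hence $\mu\geq\pi$, and $\mu=\pi$ by minimality.

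Applying this to two minimal elements with the same $L$ shows that the support has a smallest element $\mu(\beta)$. Moreover, the vertex indexing $\beta\eta$ has shape $\mu(\beta)$ for $L$ large. We define $\dB[\mu]$ as the set of $\beta$ with $\mu(\beta)=\mu$.

We prove (1). If $\mu(\beta)\in\Sigma$, then $\beta$ lies in the ideal. Conversely, let $u=\sum c_\beta\beta$ lie in the ideal, with all $c_\beta\neq0$. We may assume that $u\in\dUi1_\zeta$. For $L$ large, $u\eta=\sum c_\beta\,\beta\eta$ is the expansion of $u\eta$ in the $\imath$canonical basis of $L$. This vector lies in the sum of the isotypic components with types in $\Sigma$. By Theorem \ref{Th_cells}(2), each $\mu(\beta)$ belongs to $\Sigma$.

Finally we prove (2). By Theorem \ref{Th_cells}(1) and the density theorem, $\dUi$ maps onto $\bigoplus_{\pi\leq\mu}\End V^\imath(\pi)$. By (1), the $\beta$ with $\mu(\beta)\leq\mu$ map to a basis of this algebra. In the same way, those with $\mu(\beta)<\mu$ map to a basis of its quotient $\bigoplus_{\pi<\mu}\End V^\imath(\pi)$. The elements of $\dB[\mu]$ vanish in this quotient, so they map to a basis of $\End V^\imath(\mu)$.
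\end{proof}

\end{document}
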